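# A Short Proof of the Guarantees for Subspace-Augmented MUSIC, with a Necessary Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Bresler, and Junge state three main theorems on support recovery by subspace-augmented MUSIC (SA-MUSIC): one for a given partial support, and one for each of two greedy methods that find it. We show that all three are false as stated in the noisy, rank-defective case, where their hypotheses do not determine the support. We then prove all three, with the original constants, after dividing the subspace error by a number $\nu$ that quantifies row-nondegeneracy. In the noiseless case with the whole signal subspace available, and in the full rank case, this gives exactly the original statements. A converse shows that the factor $\nu$ is needed. The proof consists of one elementary lemma and one paragraph per algorithm.

**Index Terms.** Joint sparse recovery, MUSIC, greedy algorithms, subspace perturbation, restricted isometry property (RIP).

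## I. Introduction

Joint sparse recovery asks for the common support of several sparse vectors observed through one sensing matrix. When the nonzero rows of the signal matrix are linearly independent, Feng and Bresler [2] solved the problem with Schmidt's MUSIC algorithm [3]. When they are dependent, the measurements span too small a subspace. Lee, Bresler, and Junge [1], and independently Kim, Lee, and Ye [4], proposed to enlarge this subspace by a few greedily chosen columns before applying MUSIC. Related greedy methods are analyzed in [5]–[8].

The main results of [1] are its Theorems 7.7, 7.18, and 7.20. They assert that SA-MUSIC tolerates a subspace error $\eta$ whose size does not depend on the signal, provided that the nonzero rows are in general position. Their derivation passes through six lemmas, four propositions, and a corollary.

This paper makes two contributions. First, a $4\times4$ example refutes all three theorems, so they cannot be proved at their stated strength. Second, we give a short proof of the corrected theorems, in which $\eta$ is replaced by $\eta/\nu$. The proof works under weaker numerical conditions than those of [1] and uses no result of [1]. Beyond elementary linear algebra, it needs only the textbook identity (2.1).

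Sections II and III fix the notation and the setting. Section IV recalls the algorithms and their stated guarantees, and gives the counterexample. Section V contains our results, and Section VI relates them to earlier work. Proofs are in the Appendix.

## II. Notation

The field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $[n]=\{1,\dots,n\}$. A matrix $A$ has columns $a_j$, rows $a^j$, range $\mathcal R(A)$, and singular values $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$. We write $A_J$ and $A^J$ for its column and row submatrices. The symbol $\|\cdot\|$ denotes the Euclidean or the spectral norm.

The orthogonal projector onto a subspace $V$ is $P_V$, and $P_V^\perp=I-P_V$. If $\dim V=\dim V'$, then

$$
\|P_V-P_{V'}\|=\max_{v\in V,\ \|v\|=1}\operatorname{dist}(v,V'), \tag{2.1}
$$

since both sides equal the sine of the largest principal angle [9, Sec. I.5].

## III. Problem Statement

We observe $Y=AX_0+W$, where $A\in\mathbb K^{m\times n}$ is known and $W$ is noise. The goal is to find the set $J_0$ that indexes the nonzero rows of $X_0$, given its size $s<n$. The signal subspace is $S=\mathcal R(AX_0)$.

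As in [1], the algorithms receive a subspace $\widehat S$ of dimension $r$, with $1\le r\le s$, such that

$$
\|P_{\widehat S}-P_{\bar S}\|\le\eta\quad\text{for some $r$-dimensional }\bar S\subseteq S. \tag{3.1}
$$

Throughout, $A$ satisfies the weak-1 asymmetric RIP of [1]:

$$
0<\alpha<\sigma_{s+1}(A_{J_0\cup\{j\}})\le\sigma_1(A_{J_0\cup\{j\}})<\beta\qquad\text{for all }j\notin J_0. \tag{3.2}
$$

The *symmetric case* is $\alpha=\sqrt{1-\delta}$, $\beta=\sqrt{1+\delta}$, written $\delta^{\rm weak}_{s+1}(A;J_0)<\delta$ in [1]. We put

$$
L=\max_j\|a_j\|,\qquad \gamma=\alpha/L\in(0,1),\qquad P_J^\perp=P^\perp_{\mathcal R(A_J)}.
$$

## IV. SA-MUSIC Revisited

### A. The Algorithms

SA-MUSIC starts from $J=\emptyset$ and performs $s-r$ greedy steps. Each step adds an index $j\notin J$ that maximizes the score

$$
\frac{\|P_{P_J^\perp\widehat S}\,a_j\|}{\|P_J^\perp a_j\|}\quad\text{(SS-OMSP)}
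\qquad\text{or}\qquad
\|P_{\widehat S}P_J^\perp a_j\|\quad\text{(SS-OMP)}.
$$

With the resulting set $J_1$, it forms $\widetilde S=\widehat S+\mathcal R(A_{J_1})$. It then adds the $r$ remaining indices with the largest $\|P_{\widetilde S}a_j\|/\|a_j\|$. We say that *MUSIC completes* $J_1\subseteq J_0$ if

$$
\min_{j\in J_0\setminus J_1}\frac{\|P_{\widetilde S}a_j\|}{\|a_j\|}>\max_{j\notin J_0}\frac{\|P_{\widetilde S}a_j\|}{\|a_j\|}. \tag{4.1}
$$

### B. The Stated Guarantees

For $0\le h<\alpha/\beta$, let $E(h)=h\beta/(\alpha-h\beta)$. For $r>s/2$, let

$$
\underline\rho(s,r)=\sup_q\hat\rho_q,\qquad
\hat\rho_q=\left(\frac{\binom sr^{-q/(2r)}-(s/r-1)}{2-s/r}\right)^{1/q},
$$

where $q>0$ ranges over the values for which the numerator is nonnegative. Consider the following three assertions.

**(G1)** If $2E(h)\le1-\sqrt{1-\gamma^2}$, then MUSIC completes every $J_1\subseteq J_0$ of size $s-r$.

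**(G2)** If, in addition, $2E(h)\le\gamma\sqrt{r/s}-\sqrt{1-\gamma^2}$, then SA-MUSIC with SS-OMSP returns $J_0$.

**(G3)** In the symmetric case with $r>s/2$, if
$$
E(h)\le1-\sqrt{1-\gamma^2}\qquad\text{and}\qquad\frac{\underline\rho(s,r)}{\beta}-\frac{2\delta}{\alpha}\ge2hL,
$$
then SA-MUSIC with SS-OMP returns $J_0$.

A matrix of rank $d$ is *row-nondegenerate* if any $d$ of its rows are linearly independent. Theorems 7.7, 7.20, and 7.18 of [1] claim (G1), (G2), and (G3), respectively, with $h=\eta$, whenever $X_0^{J_0}$ is row-nondegenerate.

### C. A Counterexample

**Example 4.1.** Let $A=I_4$, $s=3$, $r=2$, $0<t\le1/200$, and

$$
X_0=\begin{bmatrix}1&0\\0&1\\t&t\\0&0\end{bmatrix},\qquad
Y=\begin{bmatrix}1&0\\0&1\\0&0\\t&t\end{bmatrix},\qquad
\bar S=\mathcal R(X_0),\quad\widehat S=\mathcal R(Y).
$$

Here $J_0=\{1,2,3\}$, and $X_0^{J_0}$ is row-nondegenerate. Since $\|(X_0-Y)z\|\le2t\|z\|\le2t\|X_0z\|$, identity (2.1) gives (3.1) with $\eta=2t\le0.01$.

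For (G1) and (G2), take $\alpha=0.99$ and $\beta=1.01$. Then $2E(\eta)<0.03$, while the two upper bounds exceed $0.85$ and $0.66$. For (G3), take $\delta=0.01$. Then $E(\eta)<0.02$ and $1-\sqrt{1-\gamma^2}=0.9$. Also $\hat\rho_2>0.39$, so $\underline\rho(3,2)/\beta-2\delta/\alpha>0.36>2\eta$. Thus every hypothesis holds with $h=\eta$.

Both greedy rules maximize $\|P_{\widehat S}e_j\|$, and so select index $1$ or $2$. In either case $\widetilde S=\operatorname{span}(e_1,e_2,e_4)$. The output is $\{1,2,4\}\ne J_0$, and all three conclusions fail.

**Remark 4.2.** No other algorithm could satisfy these theorems. The same $Y$ is a noiseless observation of a signal with support $\{1,2,4\}$, and that signal meets the same hypotheses.

**Remark 4.3.** Two steps in [1] fail. The proof of its Proposition 7.6 assumes that $\bar S\cap\mathcal R(A_{J_0\setminus J})$ has dimension at least $\dim P_J^\perp\bar S$. In Example 4.1 with $J=\{1\}$, these dimensions are $1$ and $2$. Also, the lemma in its Appendix B asserts that row-nondegeneracy passes to subspaces of the range. The matrix $I_s$ and any proper nonzero coordinate subspace contradict this.

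## V. Performance Guarantees

### A. Sufficient Conditions

These observations show that nondegeneracy must be quantified, and that it must be imposed on $\bar S$.

**Definition 5.1.** Write $\bar S=\mathcal R(A_{J_0}\Phi)$, where $\Phi\in\mathbb K^{s\times r}$ has orthonormal columns and its rows are indexed by $J_0$. The *nondegeneracy constant* is

$$
\nu=\min_{K\subseteq J_0,\ |K|=r}\sigma_r(\Phi^K)\in[0,1].
$$

The matrix $\Phi$ is unique up to a unitary factor on the right, so $\nu$ is well defined. If $r=s$, then $\nu=1$. If $\bar S=S$, then $\mathcal R(\Phi)=\mathcal R(X_0^{J_0})$, so $\nu>0$ exactly when $X_0^{J_0}$ is row-nondegenerate.

**Theorem 5.2.** *Assume (3.1), (3.2), and $\nu>0$. Put $\varepsilon=\eta\beta/(\nu\alpha)$.*

*(a) If $2\varepsilon\le\gamma$, then MUSIC completes every $J_1\subseteq J_0$ of size $s-r$.*

*(b) If $(\gamma-2\varepsilon)\sqrt{r/s}\ge\sqrt{1-\gamma^2}$, then SA-MUSIC with SS-OMSP returns $J_0$.*

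*(c) In the symmetric case with $r>s/2$, if $2\varepsilon\le\gamma$ and*
$$
\frac{\sqrt{2-s/r}}{\beta}-\frac{2\delta}{\alpha}\ge2\eta L, \tag{5.1}
$$
*then SA-MUSIC with SS-OMP returns $J_0$.*

*Proof:* Appendix B.

**Corollary 5.3.** *Assume (3.1), (3.2), and $\nu>0$. Then (G1), (G2), and (G3) hold with $h=\eta/\nu$.*

*Proof:* Appendix C.

**Remark 5.4.** When $r=s$, and when $\eta=0$ with $\bar S=S$, the corollary is exactly what [1] claims. For $r=s$, the proof of (a) can use (3.1) directly, with $\eta$ in place of $\varepsilon$. Hence MUSIC succeeds if $\alpha\ge2\eta L$. This contains [1, Theorem 7.1], which requires $\eta<1/2$ and $\alpha\ge2\sqrt{\eta(1-\eta)}\,L$.

**Remark 5.5.** As a minimum over many submatrices, $\nu$ may be small. For a particular $J_1$ in (a), or for the one selected in (c), the proof uses only $\sigma_r(\Phi^{J_0\setminus J_1})$.

### B. Necessity of the Correction

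**Proposition 5.6.** *Assume (3.2), and let $\bar S\subseteq S$ have dimension $r<s$. If $\nu\beta/\alpha<\eta\le1$, then (4.1) fails for some $\widehat S$ satisfying (3.1) and some $J_1\subset J_0$ of size $s-r$.*

*Proof:* Appendix D.

Thus the conclusion of (G1) is guaranteed for $\eta\le\nu\alpha^2/(2\beta L)$, and it cannot be guaranteed for $\nu\beta/\alpha<\eta\le1$. For every signal, the tolerable error is proportional to $\nu$, up to factors that depend only on $\alpha$, $\beta$, and $L$. For the two complete algorithms we claim necessity only in the worst case, as shown by Example 4.1, where $\nu/\eta\to1/2$ as $t\to0$.

## VI. Discussion

### A. Comparison to the Original Argument

We keep the plan of [1], which compares the scores of correct and incorrect columns and then perturbs them. The averaging over correct columns in (b) comes from [1]. So does the comparison of a Gram matrix with the identity in (c), which appears for a single vector in Davenport and Wakin [10]. Part (i) of Lemma A.1 is also known; see [1, Lemma A.2] and [8, Sec. III].

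Three changes shorten the proof.

1. A single inequality, (A.1), yields both the dimension and the stability of the augmented subspace. Together with the direct proof of Lemma A.1(i), it replaces the separate augmentation and perturbation propositions, two interlacing theorems, and the Gel'fand–Naimark theorem.
2. Incorrect columns are handled through their distance from a subspace, as in Schmidt's form of MUSIC [3]. This removes the block matrix computations and relaxes $1-\sqrt{1-\gamma^2}$ to $\gamma$ in (a).
3. Summing the squared row norms of $\Phi$ replaces the Cauchy–Binet and Hadamard argument, and gives a bound that is at least as strong.

The random matrix and subspace estimation results of [1] are separate from these theorems, and we do not revisit them.

### B. Comparison to Sequential Compressive MUSIC

The closest precedent for Lemma A.1(ii) is due to Kim, Lee, and Ye [11]. They bound the error in the augmented subspace by $\Delta/(\sigma_s([A_{J_1},Q])-\Delta)$, where $Q$ is a basis of the signal subspace and $\Delta$ is the norm of its perturbation. The dependence on the signal is therefore already present in their work. They apply the bound to Gaussian matrices in a large system limit. We know of no earlier counterexample to the theorems of [1].

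### C. Comparison to Rank-Aware Pursuits

Without noise, SS-OMSP is the rank-aware pursuit of Davies and Eldar [5]. For unit-norm columns, [7] and [8] improve the noiseless threshold $\delta=r/(r+s)$ of [1] to the positive root of $s\delta^2=r(1-\delta)$. They do so through a better bound on the scores of incorrect columns.

Their improvement fits into our proof. Wielandt's inequality [12, Theorem 7.4.34] says that an injective matrix with condition number $\kappa$ maps orthogonal vectors to vectors whose absolute cosine is at most $(\kappa^2-1)/(\kappa^2+1)$. Applied to $B_{K\cup\{j\}}$ in Appendix B, it gives $\zeta_j<(\beta^2-\alpha^2)/(\beta^2+\alpha^2)$ for $j\notin J_0$. This number may therefore replace $\sqrt{1-\gamma^2}$ in Theorem 5.2(b). In the symmetric case with $L=1$ and $\eta=0$, the result is their threshold.

## Appendix

### A. Lemma

Fix $J\subseteq J_0$ with $|J|\le s-r$, and write

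$$
K=J_0\setminus J,\qquad k=|K|\ge r,\qquad B=P_J^\perp A,\qquad V=P_J^\perp\bar S,\qquad\widehat V=P_J^\perp\widehat S.
$$

Then $B_J=0$, $V\subseteq\mathcal R(B_K)$, and $\|b_j\|\le\|a_j\|\le L$.

**Lemma A.1.**

*(i) For $j\notin J_0$, the singular values of $B_{K\cup\{j\}}$ lie in $(\alpha,\beta)$, and $\operatorname{dist}(b_j,V)>\alpha$.*

*(ii) If $\nu>0$ and $\varepsilon<1$, then $\dim V=r$ and $\|P_{\widehat V}-P_V\|\le\varepsilon\sqrt{r/k}$.*

*Proof:* (i) For $w\ne0$, the vector $B_{K\cup\{j\}}w$ is a projection of $A_{K\cup\{j\}}w$, so its norm is less than $\beta\|w\|$. It also equals $A_{K\cup\{j\}}w+A_Jw'$ for some $w'$, so its norm exceeds $\alpha\|w\|$ by (3.2). Taking $w_j=1$ gives $\operatorname{dist}(b_j,\mathcal R(B_K))>\alpha$.

(ii) Let $x=A_{J_0}\Phi z\in\bar S$ and $v=P_J^\perp x=B_K\Phi^Kz$. Averaging $\|\Phi^{K'}z\|^2\ge\nu^2\|z\|^2$ over the $r$-element subsets $K'$ of $K$ gives $(r/k)\|\Phi^Kz\|^2\ge\nu^2\|z\|^2$. Hence, by (i),

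$$
\|x\|\le\beta\|z\|\le\frac\beta\nu\sqrt{\frac rk}\,\|\Phi^Kz\|\le\frac{\beta}{\nu\alpha}\sqrt{\frac rk}\,\|v\|. \tag{A.1}
$$

So $P_J^\perp$ is injective on $\bar S$, and $\dim V=r$. Moreover,

$$
\operatorname{dist}(v,\widehat V)\le\|P_J^\perp(x-P_{\widehat S}x)\|\le\eta\|x\|\le\varepsilon\sqrt{r/k}\,\|v\|.
$$

Since $\varepsilon<1$, no nonzero $v\in V$ is orthogonal to $\widehat V$. As $\dim\widehat V\le r$, this forces $\dim\widehat V=r$, and (2.1) applies. ∎

### B. Proof of Theorem 5.2

All three hypotheses imply $2\varepsilon\le\gamma<1$, so Lemma A.1 applies. Once (a) is proved, it suffices in (b) and (c) to show that a greedy step from any $J\subset J_0$ with $|J|<s-r$ selects an index in $K$.

**(a)** Take $J=J_1$. Then $k=r=\dim V$, so $V=\mathcal R(B_K)$. Since $\widetilde S$ is the orthogonal sum of $\mathcal R(A_J)$ and $\widehat V$, we have $\operatorname{dist}(a_j,\widetilde S)=\operatorname{dist}(b_j,\widehat V)$. By (ii), this is within $\varepsilon\|a_j\|$ of $\operatorname{dist}(b_j,V)$. The latter is $0$ for $j\in K$, and by (i) it exceeds $\gamma\|a_j\|$ for $j\notin J_0$. Thus $\operatorname{dist}(a_j,\widetilde S)/\|a_j\|$ is at most $\varepsilon$ on $K$, and is greater than $\gamma-\varepsilon\ge\varepsilon$ off $J_0$. By Pythagoras' theorem, (4.1) follows.

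**(b)** The score of $j$ is $\|P_{\widehat V}b_j\|/\|b_j\|$. By (ii), it is within $\varepsilon\sqrt{r/k}$ of $\zeta_j=\|P_Vb_j\|/\|b_j\|$. By (i), $\zeta_j<\sqrt{1-\gamma^2}$ for $j\notin J_0$, and $\|B_K^*v\|\ge\alpha\|v\|$ for $v\in\mathcal R(B_K)$. For an orthonormal basis $v_1,\dots,v_r$ of $V$, it follows that

$$
L^2\sum_{i\in K}\zeta_i^2\ge\sum_{i\in K}\|P_Vb_i\|^2=\sum_{\ell=1}^r\|B_K^*v_\ell\|^2\ge r\alpha^2.
$$

Hence some $i\in K$ has $\zeta_i\ge\gamma\sqrt{r/k}$. Its score exceeds that of every $j\notin J_0$, because

$$
(\gamma-2\varepsilon)\sqrt{r/k}\ge(\gamma-2\varepsilon)\sqrt{r/s}\ge\sqrt{1-\gamma^2}.
$$

**(c)** The score of $j$ is within $\eta L$ of $\|P_{\bar S}b_j\|$. Let $M=(\Phi^*A_{J_0}^*A_{J_0}\Phi)^{-1/2}$, whose singular values lie in $(1/\beta,1/\alpha)$. Let $Z\in\mathbb K^{n\times r}$ equal $\Phi M$ on the rows $J_0$ and vanish elsewhere. The columns of $AZ$ then form an orthonormal basis of $\bar S$. For $j\notin J_0$ and $K'=K\cup\{j\}$, we have

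$$
B_{K'}^*AZ=B_{K'}^*B_{K'}Z^{K'},\qquad\|B_{K'}^*B_{K'}-I\|<\delta,\qquad\|Z\|\le1/\alpha,
$$

where the middle bound is (i). Taking row norms gives

$$
\bigl|\,\|P_{\bar S}b_i\|-\|z^i\|\,\bigr|<\delta/\alpha\qquad(i\in K').
$$

Since $z^j=0$, the score of $j$ is less than $\delta/\alpha+\eta L$. The squared row norms of $\Phi$ are at most $1$ and sum to $r$. Their mean over $K$ is therefore at least $1-(s-r)/k\ge2-s/r$. So some $i\in K$ has $\|z^i\|\ge\sqrt{2-s/r}/\beta$, and by (5.1) its score is greater than $\delta/\alpha+\eta L$. ∎

### C. Proof of Corollary 5.3

We check that the conditions of [1] imply those of Theorem 5.2. With $h=\eta/\nu<\alpha/\beta$, we have $\varepsilon<1$ and $E(h)=\varepsilon/(1-\varepsilon)$. Since $4\varepsilon(1-\varepsilon)\le1$, each of the three hypotheses gives

$$
4\varepsilon^2\le E(h)\le1-\sqrt{1-\gamma^2}\le\gamma^2.
$$

Hence $2\varepsilon\le\gamma$, and (G1) follows from (a). Assertion (G2) follows from (b), because $\varepsilon\sqrt{r/s}\le E(h)$.

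For (G3), we have $h\ge\eta$, so it remains to show that $\hat\rho_q^2\le p$, where $p=2-s/r\in(0,1]$. Put $d=pr=2r-s$, an integer between $1$ and $r$. Then

$$
\binom sr=\prod_{i=1}^r\Bigl(1+\frac{s-r}i\Bigr)\ge\Bigl(1+\frac{s-r}d\Bigr)^d=p^{-pr}.
$$

The weighted arithmetic–geometric mean inequality now yields

$$
\hat\rho_q^{\,pq}\le p\hat\rho_q^{\,q}+(1-p)=\binom sr^{-q/(2r)}\le p^{pq/2}.
$$

Thus (5.1) holds, and (c) applies. ∎

### D. Proof of Proposition 5.6

Choose $K\subset J_0$ of size $r$ and a unit vector $z$ with $\|\Phi^Kz\|=\nu$. Put $J_1=J_0\setminus K$, $x=A_{J_0}\Phi z$, and $u=A_{J_1}\Phi^{J_1}z$. Then

$$
\|x-u\|\le\beta\nu<\eta\alpha\le\eta\|x\|.
$$

Fix $j\notin J_0$, and let $y=u+ta_j$, with $t>0$ so small that $\|x-y\|<\eta\|x\|$. The matrix $F=I+(y-x)x^*/\|x\|^2$ satisfies $\|F-I\|<\eta\le1$. Hence $\widehat S=F\bar S$ has dimension $r$, and it satisfies (3.1) by (2.1).

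Since $y=Fx\in\widehat S$ and $u\in\mathcal R(A_{J_1})$, we have $a_j\in\widetilde S$. The right side of (4.1) therefore equals $1$, and (4.1) fails. ∎

## References

[1] K. Lee, Y. Bresler, and M. Junge, "Subspace methods for joint sparse recovery," arXiv:1004.3071. All statements attributed to [1] refer to the arXiv text.

[2] P. Feng and Y. Bresler, "Spectrum-blind minimum-rate sampling and reconstruction of multiband signals," in *Proc. IEEE ICASSP*, 1996.

[3] R. O. Schmidt, "Multiple emitter location and signal parameter estimation," *IEEE Trans. Antennas Propag.*, vol. 34, no. 3, 1986.

[4] J. M. Kim, O. K. Lee, and J. C. Ye, "Compressive MUSIC: A missing link between compressive sensing and array signal processing," arXiv:1004.4398.

[5] M. E. Davies and Y. C. Eldar, "Rank awareness in joint sparse recovery," *IEEE Trans. Inf. Theory*, vol. 58, no. 2, 2012.

[6] K. S. Kim and S.-Y. Chung, "Greedy subspace pursuit for joint sparse recovery," arXiv:1601.07087.

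[7] J. Kim, J. Wang, and B. Shim, "Nearly optimal restricted isometry condition for rank aware order recursive matching pursuit," *IEEE Trans. Signal Process.*, vol. 67, 2019.

[8] J. Kim, J. Wang, L. T. Nguyen, and B. Shim, "Joint sparse recovery using signal space matching pursuit," arXiv:1912.12804.

[9] G. W. Stewart and J.-G. Sun, *Matrix Perturbation Theory*. Academic Press, 1990.

[10] M. A. Davenport and M. B. Wakin, "Analysis of orthogonal matching pursuit using the restricted isometry property," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, 2010.

[11] J. M. Kim, O. K. Lee, and J. C. Ye, "Improving noise robustness in subspace-based joint sparse recovery," arXiv:1112.3446.

[12] R. A. Horn and C. R. Johnson, *Matrix Analysis*. Cambridge University Press, 1985.
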